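\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Zl}{\Z_{(\ell)}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

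\title[Diophantine definability of non-norms]{On the diophantine definability of non-norms and non-isomorphism over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Diophantine sets, norm equations, homogeneous spaces, Galois cohomology, Poitou--Tate duality, ultrapowers}

\begin{abstract}
Given a number field $k$, we study families of equations over $k$ whose insoluble members form a diophantine set. We show that every $k$-embedding between ultrapowers of $k$ is injective on Galois cohomology in degree two and preserves the Tate--Shafarevich groups of finite modules, extending a theorem of Dittmann in degree one. We deduce that the following conditions are diophantine over $k$: not being a norm from a varying extension of given degree, which was known for Kummer extensions of squarefree degree; satisfying, and violating, the Hasse norm principle; lying in distinct orbits of a linear algebraic group; and having no zero-cycle of degree one over some completion.
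\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Diophantine complements}\label{sec:intro_problem}

Given a number field $k$ and a $k$-variety $B$, a subset of $B(k)$ is \textit{diophantine} if it is the image of $X(k)$ under some morphism of $k$-varieties $X\to B$. In other words, it is the set of parameters for which a family of systems of equations has a solution in $k$. Complements of diophantine sets are not always diophantine. Otherwise every definable subset of $k^n$ would be recursively enumerable, against J.~Robinson's definition of $\Z$ in $k$ \cite{Rob59}. The problem is thus to find the families for which the \textit{absence} of a solution is a diophantine condition. It has been studied mainly in connection with Hilbert's tenth problem over $k$ and with definitions of the ring of integers.

The following sets are known to be diophantine: (1) the non-squares, by Poonen \cite{Poo09b}, and the non-$n$-th powers, by Colliot-Th\'el\`ene and Van Geel \cite{CV15}; (2) the polynomials of given degree with no root in $k$, by Dittmann \cite{Dit18}; (3) the non-integers, by Koenigsmann \cite{Koe16} and Park \cite{Par13}, see also \cite{Daa21}; (4) the pairs $(x,y)$ such that $x$ is not a norm from $k(\sqrt{y})$, by Koenigsmann \cite{Koe16} for $k=\Q$ and by Eisentr\"ager and Morrison \cite{EM18} in general; and (5) the pairs $(x,y)$ such that $x$ is not a norm from $k(\sqrt[n]{y})$, where $n$ is squarefree and $k$ contains the $n$-th roots of unity, by Morrison \cite{Mor19}. The last two results leave the general norm equation open.

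\begin{question}\label{question}
Let $n\geq 2$. Is the set of pairs $(f,a)$, where $f\in k[X]$ is monic and separable of degree $n$, and where $a\in k^\times$ is not a norm from $k[X]/(f)$, diophantine? More generally, in a family of torsors under linear algebraic groups, do the members with no rational point form a diophantine set?
\end{question}

The proofs of (4) and (5) rest on the Hasse norm theorem. A non-norm from a cyclic extension is a non-norm at some place, and one describes that place by equations. No such place need exist for other extensions. For instance, $25$ is a norm from $\Q(\sqrt{13},\sqrt{17})$ at every place, but not globally. The obstruction then depends on the decomposition groups at \textit{all} primes, and these vary with $f$.

\subsection{Main results}\label{sec:intro_main}

We give a positive answer to Question \ref{question}. It is derived from a comparison of the Galois cohomology, and of the places, of two ultrapowers of $k$.

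\subsubsection{Background}

A set is diophantine if and only if it is preserved by all $k$-embeddings $F\to F'$ between ultrapowers of $k$; see Lemma \ref{criterion}. Such an embedding is only required to respect the field operations, and it need not be elementary. In these terms, Dittmann's theorem says that $F$ is always algebraically closed in $F'$ \cite{Dit18}. Hence the map $G_{F'}\to G_F$ of absolute Galois groups is surjective, and $H^1(F,M)\to H^1(F',M)$ is injective for every finite $G_F$-module $M$.

An ultrapower $F$ has \textit{places} $v$, which are families of places of $k$, and corresponding ultraproducts $F_v$ of completions. We write $\Sha^r(F,M)$ for the group of classes in $H^r(F,M)$ which vanish over every $F_v$. See \S\ref{sec:places} for details.

\subsubsection{Galois cohomology in degree two}

\begin{theorem}\label{thm:intro_coh}
Let $F\to F'$ be a $k$-embedding of ultrapowers of $k$, and let $M$ be a finite $G_F$-module. Then $H^2(F,M)\to H^2(F',M)$ is injective, and $\Sha^r(F,M)\to\Sha^r(F',M)$ is bijective for $r=1,2$.
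\end{theorem}

\noindent
A more precise version is given in Theorem \ref{thm:coh}, and a version for tori in Corollary \ref{cor:tori}.

\subsubsection{Lifting places}

The next result says that each place of $F$ lies below a place of $F'$ at which $F'/F$ behaves like an extension of degree prime to a given prime number.

\begin{theorem}\label{thm:intro_places}
Let $F\to F'$ be as above, $v$ a place of $F$, and $\ell$ a prime number. There is a place $w$ of $F'$ with the following property. If an $F$-variety has a point over a finite extension of $F'_w$ of degree prime to $\ell$, then it has a point over a finite extension of $F_v$ of degree prime to $\ell$.
\end{theorem}

\noindent
See Theorem \ref{thm:places}, which also compares the valuations and the decomposition groups.

\subsubsection{About the proof}

To lift $v$, we take a Brauer class of $F$ which is ramified only at $v$ and at one fixed place of $k$. By the reciprocity law, it ramifies at a second place $w$ of $F'$. This use of central simple algebras and of reciprocity comes from \cite{Poo09a,Koe16}, and was developed in \cite{Dit18,Daa21}. We identify $w$ by an argument modelled on Neukirch's characterization of decomposition groups \cite{Neu69}.

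The main difficulty lies in the opposite direction. A place of $F'$ need not lie over any place of $F$, and it could contribute a new decomposition group that destroys an obstruction to the Hasse principle. We show that a Sylow subgroup of such a decomposition group either has procyclic image in $G_F$, or embeds in $G_F$. In the first case the Chebotarev density theorem applies. In the second case, local duality turns a new local obstruction into a Brauer class over a finite extension of $F$, which we prove to be zero. We then move the Poitou--Tate obstruction to the fixed place of $k$, where $F$ and $F'$ cannot be told apart.

The argument uses ultrafilters. It does not exhibit the defining equations, nor does it bound the number of their variables.

\subsection{Applications}

\subsubsection{Non-norms and the Hasse norm principle}

Recall that the \textit{Hasse norm principle} holds for an \'etale $k$-algebra $L$ if each element of $k^\times$ which is a norm from $L\otimes k_v$ for every place $v$ is a norm from $L$.

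\begin{theorem}\label{thm:intro_norms}
Let $f$ run over the monic separable polynomials of degree $n$ over $k$. The set of pairs $(f,a)$ such that $a\in k^\times$ is not a norm from $k[X]/(f)$ is diophantine. So are the set of $f$ for which the Hasse norm principle holds, and the set of $f$ for which it fails.
\end{theorem}

\noindent
In Theorem \ref{thm:norms}, we also prescribe the group which measures the failure.

\subsubsection{Homogeneous spaces and orbits}

\begin{theorem}\label{thm:intro_orbits}
Let a linear algebraic group $G$ over $k$ act on a $k$-variety $V$. The set of pairs $(x,y)\in V(k)^2$ which lie in distinct $G(k)$-orbits is diophantine.
\end{theorem}

\noindent
For example, non-isomorphism of $n$-dimensional $k$-algebras, inequivalence of forms of degree $d$ in $n$ variables, and non-conjugacy in $G(k)$ are diophantine relations. The result is a special case of Theorem \ref{thm:hom}, which treats families of torsors and of homogeneous spaces with connected stabilizers, and which completes the answer to Question \ref{question}.

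\subsubsection{Local obstructions}

For obstructions at a single place, no hypothesis on the family is needed.

\begin{theorem}\label{thm:intro_local}
Let $X\to B$ be a morphism of $k$-varieties. The set of $b\in B(k)$ such that the fibre $X_b$ has no zero-cycle of degree one over some completion of $k$ is diophantine.
\end{theorem}

\noindent
In particular, failure of local solubility is diophantine for curves of genus one and for cubic forms; see Corollary \ref{cor:local}.

\section{Notation and preliminaries}\label{sec:basics}

Throughout, $k$ is a number field and $\ell$ is a prime number. We write $\Zl$ for the localization of $\Z$ at $\ell$, and $\Z_\ell$ for its completion. A variety is a separated scheme of finite type over a field. For a field $K$ of characteristic zero and a finite $G_K$-module $M$, set $M^D:=\Hom(M,\overline{K}^{\times})$.

\subsection{Ultrapowers and diophantine sets}\label{sec:ultra}

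Let $\U$ be an ultrafilter on a set $I$. The words ``almost all $i$'' always refer to $\U$. A variety, a finite extension, or a finite Galois module over an ultraproduct of fields $K=\prod K_i/\U$ is given by finitely many coefficients. It is therefore \textit{represented} by a family of objects of the same kind over the fields $K_i$. If the family $(X_i)$ represents the variety $X$, then $X(K)=\prod X_i(K_i)/\U$ by \L o\'s's theorem.

Given an ultrapower $F=k^I/\U$ and a subset $D\subseteq B(k)$, we denote the subset $D^I/\U$ of $B(F)$ by $D^F$. The next lemma is a form of the \L o\'s--Tarski preservation theorem.

\begin{lemma}\label{criterion}
A subset $D\subseteq B(k)$ is diophantine if and only if $\iota(D^F)\subseteq D^{F'}$ for every $k$-embedding $\iota\colon F\to F'$ of ultrapowers of $k$.
\end{lemma}

\begin{proof}
If $D$ is the image of $X(k)$, then $D^F$ is the image of $X(F)$, so the condition is necessary.

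Suppose that $D$ is not diophantine. Finite unions of diophantine sets are diophantine. Hence there is an ultrafilter $\U$ on $D$ which contains no diophantine subset of $D$. Set $F:=k^D/\U$, and let $x\in D^F$ be the class of the family $(d)_{d\in D}$. Let $J$ be the directed set of finitely generated $k$-subalgebras $R\subseteq F$ such that $x\in B(R)$.

For $R\in J$, the set $D_R:=\{h(x): h\in\Hom_k(R,k)\}$ is diophantine. As $R$ is finitely presented, the inclusion $R\subseteq F$ is represented by homomorphisms $h_d\colon R\to k$, and $h_d(x)=d$ for almost all $d$. Thus $D_R\cap D\in\U$, and so $D_R\not\subseteq D$. Choose $h_R\colon R\to k$ with $h_R(x)\notin D$. Let $\U'$ be an ultrafilter on $J$ containing all the sets $\{R\in J: R\supseteq R_0\}$, and set $F':=k^J/\U'$. Then $a\mapsto (h_R(a))_R$ is a $k$-embedding $\iota\colon F\to F'$ with $\iota(x)\notin D^{F'}$.
\end{proof}

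Applied to the polynomials without a root, the lemma gives the form of Dittmann's result which we use.

\begin{theorem}[\cite{Dit18}]\label{dittmann}
For every $k$-embedding $F\to F'$ of ultrapowers of $k$, the field $F$ is algebraically closed in $F'$.
\end{theorem}

\subsection{Valued fields}\label{sec:valued}

Valuations may have any rank, and equivalent valuations are identified. We use the following classical results.

\begin{itemize}
\item[(V1)] If one of two henselian valuations on a field has a residue field which is not separably closed, then the two valuations are comparable \cite[\S4.4]{EP05}.
\item[(V2)] A pseudo algebraically closed (PAC) field is existentially closed in each regular extension, and its algebraic extensions are PAC. If it carries a non-trivial henselian valuation, then it is separably closed \cite[Chapter 11]{FJ08}.
\item[(V3)] (Ax--Kochen--Ershov) Let $K\subseteq K'$ be an extension of henselian valued fields of residue characteristic zero. If the residue field and the value group of $K$ are existentially closed in those of $K'$, then $K$ is existentially closed in $K'$; see \cite[Theorem 1.4]{Kuh16}.
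\item[(V4)] Say that an ordered abelian group $\Gamma$ is \textit{of type $\ell$} if it is divisible by every prime other than $\ell$, if $|\Gamma/\ell\Gamma|=\ell$, and if its quotient by each non-zero convex subgroup is divisible. These are the groups elementarily equivalent to $\Zl$, and every pure embedding between two of them is elementary. This is a case of the theorem of Robinson and Zakon on regularly dense groups \cite{RZ60}.
\end{itemize}

Recall also that, in residue characteristic zero, the absolute inertia group of a valuation with value group $\Gamma$ is the group of homomorphisms from $(\Gamma\otimes\Q)/\Gamma$ to the roots of unity \cite[\S5.3]{EP05}. Its order is prime to $\ell$ if $\Gamma=\ell\Gamma$.

\subsection{Places of ultrapowers}\label{sec:places}

Let $F=k^I/\U$. A \textit{place} of $F$ is a family $v=(v_i)$ of places of $k$, taken modulo $\U$. It is \textit{standard} if it is represented by a constant family, and it is then identified with a place of $k$. Otherwise it is \textit{nonstandard}. Set $F_v:=\prod k_{v_i}/\U$, and let $F^{(v)}$ be the algebraic closure of $F$ in $F_v$. In all cases,
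\begin{equation}\label{eq:closure}
\text{the restriction map } G_{F_v}\to G_{F^{(v)}} \text{ is an isomorphism,}
\end{equation}
as the following descriptions show.

\subsubsection{Standard places}\label{sec:standard}

If $v$ is complex (resp., real), then $F^{(v)}$ is an algebraic closure of $F$ (resp., a real closure of $F$ for the ordering defined by $v$). If $v$ lies over a prime number $p$, then it defines a valuation on $F$ whose value group is the $\Z$-group $\Z^I/\U$. The henselization of $F$ is then $p$-adically closed of the same $p$-rank as $k_v$ \cite[Theorem 3.1]{PR84}. Extensions of real closed fields are elementary, and so are extensions of $p$-adically closed fields of the same $p$-rank \cite[Theorem 5.1]{PR84}. In particular, the henselization equals $F^{(v)}$. All these fields have finitely many extensions of each degree, so an elementary extension induces an isomorphism of absolute Galois groups.

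\subsubsection{Nonstandard places}\label{sec:nonstandard}

If $v$ is nonstandard, the residue characteristic of $v_i$ tends to infinity along $\U$. The field $F_v$ is henselian for a valuation which is trivial on $k$. Its value group is $\Z^I/\U$, and its residue field is pseudo-finite of characteristic zero, hence PAC with absolute Galois group $\widehat{\Z}$. The subfield $F$ has the same value group and residue field. Therefore $F^{(v)}$ is the henselization of $F$, and both groups in \eqref{eq:closure} are $\widehat{\Z}(1)\rtimes\widehat{\Z}$.

An \textit{$\ell$-Sylow field} of a field $K$ is the fixed field of an $\ell$-Sylow subgroup of $G_K$. A $K$-variety has a point over it if and only if it has a point over a finite extension of degree prime to $\ell$. Restriction to it is injective on $\ell$-primary Galois cohomology.

Let $S$ be an $\ell$-Sylow field of $F_v$ or of $F^{(v)}$, with $v$ nonstandard. Its residue field is PAC with absolute Galois group $\Z_\ell$. Its value group is $(\Z^I/\U)\otimes\Zl$, which is of type $\ell$. The group $P:=G_S$ is an extension of $\Z_\ell$ by the inertia group $P_0\cong\Z_\ell(1)$.

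\begin{lemma}\label{sylow}
The group $P$ has the following properties.
\begin{itemize}
\item[(1)] For every finite $\ell$-primary $P$-module $M$ and $r\in\{0,1,2\}$, the cup product
$$H^r(P,M)\times H^{2-r}(P,M^D)\longrightarrow H^2(P,\mu_{\ell^\infty})\cong\Q_\ell/\Z_\ell$$
is a perfect pairing.
\item[(2)] Restriction to any proper closed subgroup kills $H^2(P,\mu_\ell)$.
\item[(3)] $P$ is torsion-free, and each torsion-free proper quotient of $P$ is trivial or isomorphic to $\Z_\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
As an extension of $\Z_\ell$ by $\Z_\ell$, the group $P$ is a torsion-free $\ell$-adic Lie group of dimension $2$, and a Poincar\'e group of dimension $2$; see \cite[Chapter I, \S4.5]{Ser02}. For every $m$, one has $H^2(P,\mu_{\ell^m})=H^1(P/P_0,\Hom(P_0,\mu_{\ell^m}))\cong\Z/\ell^m$. So the dualizing module is $\mu_{\ell^\infty}$, which gives (1). A proper closed subgroup lies in an open subgroup of index $\ell$. Corestriction from the latter is bijective on $H^2(\,\cdot\,,\mu_\ell)$, and its composite with restriction is multiplication by $\ell$. This gives (2). Finally, a torsion-free proper quotient has dimension at most $1$, and hence cohomological dimension at most $1$. It is thus a free pro-$\ell$ group of rank at most $1$.
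\end{proof}

\begin{lemma}\label{closed}
Let $S$ be as above, with value group $\Gamma$. Let $S'$ be a henselian valued extension of $S$ in which $S$ is algebraically closed. Assume that the value group $\Gamma'$ of $S'$ is of type $\ell$ and that $\Gamma\not\subseteq\ell\Gamma'$. Then $S$ is existentially closed in $S'$.
\end{lemma}

\begin{proof}
By Hensel's lemma, the residue field of $S$ is algebraically closed in that of $S'$. It is therefore existentially closed in it, by (V2). The map $\Gamma/\ell\Gamma\to\Gamma'/\ell\Gamma'$ is non-zero, hence injective. So $\Gamma$ is pure in $\Gamma'$, and we conclude by (V4) and (V3).
\end{proof}

\section{Galois cohomology of ultrapowers}\label{sec:coh}

\subsection{Number fields}\label{sec:coh_nf}

We first recall two classical theorems; see \cite[Chapter VIII]{NSW08}. By the Brauer--Hasse--Noether theorem, the sequence
\begin{equation}\label{eq:BHN}
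0\to\Br(k)\to\bigoplus_v\Br(k_v)\to\Q/\Z\to0
\end{equation}
is exact. By the theorems of Poitou and Tate, for every finite $G_k$-module $M$, a class in $H^2(k,M)$ vanishes at all but finitely many places, one has $\Sha^3(k,M)=0$, and there is a perfect pairing of finite groups
$$\langle\ ,\ \rangle\colon\Sha^2(k,M)\times\Sha^1(k,M^D)\to\Q/\Z$$
which is functorial in $M$.

\textit{From now on, we fix a finite place $v_0$ of $k$.} The following lemma makes any non-zero element of $\Sha^2(k,M)$ visible at $v_0$.

\begin{lemma}\label{certificate}
Let $M$ be a finite $G_k$-module killed by $n$, and let $\alpha\in\Sha^2(k,M)$ be non-zero. There exist $\beta\in\Sha^1(k,M^D)$, an exact sequence of $G_k$-modules killed by $n$
\begin{equation}\label{eq:ext}
0\to\mu_n\to\widetilde{M}\to M\to0,
\end{equation}
and a lift $\widetilde{\alpha}\in H^2(k,\widetilde{M})$ of $\alpha$ such that
\begin{itemize}
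\item[(1)] the dual sequence $0\to M^D\to\widetilde{M}^D\to\Z/n\to0$ has class $\beta$;
\item[(2)] $\widetilde{\alpha}$ is non-zero at $v_0$ and zero at every other place.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\beta\in\Sha^1(k,M^D)$ with $\langle\alpha,\beta\rangle\neq0$, and define \eqref{eq:ext} by condition (1). The coboundary of $\alpha$ lies in $\Sha^3(k,\mu_n)=0$, so $\alpha$ has a lift $\widetilde{\alpha}$. At each place $v$, this lift is the image of some $b_v\in H^2(k_v,\mu_n)$, and we may take $b_v=0$ for all but finitely many $v$. By \eqref{eq:BHN}, some $b\in H^2(k,\mu_n)$ has component $b_v$ at each $v\neq v_0$. After subtracting the image of $b$, the class $\widetilde{\alpha}$ vanishes outside $v_0$.

Suppose that it also vanishes at $v_0$, so that it lies in $\Sha^2(k,\widetilde{M})$. Since $\beta$ maps to $0$ in $H^1(k,\widetilde{M}^D)$, functoriality gives $\langle\alpha,\beta\rangle=0$, a contradiction.
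\end{proof}

\subsection{Transfer to ultrapowers}

Let $F=k^I/\U$.

\begin{lemma}\label{transfer}
Let $M$ be a finite $G_F$-module, represented by $(M_i)$, let $v$ be a place of $F$, and let $r\in\{1,2\}$. There are isomorphisms
$$H^r(F,M)\cong\prod H^r(k,M_i)/\U,\qquad H^r(F_v,M)\cong\prod H^r(k_{v_i},M_i)/\U,$$
which are functorial in $M$ and compatible with restriction. They induce an isomorphism $\Sha^r(F,M)\cong\prod\Sha^r(k,M_i)/\U$.
\end{lemma}

\begin{proof}
The finite Galois extensions of an ultraproduct are the ultraproducts of Galois extensions of bounded degree, and the Galois groups agree for almost all $i$. This defines maps from left to right. They are bijective once we know the following, for a number field or a local field $K$ and a finite $G_K$-module $M$.
\begin{itemize}
\item[(a)] Each class in $H^r(K,M)$ is inflated from a Galois extension whose degree is bounded in terms of $|M|$.
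\item[(b)] A class in $H^r(\Gal(L/K),M)$ which dies in $H^r(K,M)$ already dies after inflation to a Galois extension whose degree is bounded in terms of $|M|$ and $[L:K]$.
\end{itemize}
Both are clear for $r=1$. Let $r=2$ and $n:=|M|$.

For (a), note that over $K(M,\mu_n)$ the class is a tuple of at most $n$ Brauer classes of order dividing $n$. Each of them is split by an extension of degree at most $n$. So the corresponding extension of $G_K$ by $M$ has an open subgroup of bounded index which meets $M$ trivially. Dividing by the normal core of that subgroup gives (a).

For (b), represent the class by a normalized cocycle, and write its inflation as the coboundary of a cochain $c\colon G_K\to M$. Then $c(gh)=c(g)+g\,c(h)$ for all $g\in G_K$ and $h\in G_L$. Hence $c|_{G_L}$ is a homomorphism, and $c$ factors through the quotient of $G_K$ by the normal core of its kernel.

The last assertion follows: if almost all $\alpha_i$ are non-zero at some place $v_i$, then $(\alpha_i)$ is non-zero at the place $(v_i)$.
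\end{proof}

Let $E/F$ be a finite extension, represented by $(E_i)$. Applied to the module induced from $\mu_n$, Lemma \ref{transfer} gives $\Br(E)[n]\cong\prod\Br(E_i)[n]/\U$. We say that $A\in\Br(E)$ \textit{vanishes at} a place $v$ of $F$ if it vanishes over $E\otimes_FF_v$.

\begin{lemma}\label{key}
Let $N/F$ be an algebraic extension such that $N$ is not formally real and $N\cap\overline{k}$ has procyclic absolute Galois group. Let $E\subseteq N$ be finite over $F$, and let $A\in\Br(E)$ be a class of $\ell$-power order which vanishes at every nonstandard place of $F$. Then $A$ vanishes over $N$.
\end{lemma}

\begin{proof}
Let $n$ be the order of $A$, set $d:=[E:F]$, and represent $A$ by classes $A_i\in\Br(E_i)[n]$. There is a finite set $\Sigma$ of finite places of $k$ such that almost all $A_i$ vanish above all finite places outside $\Sigma$. Indeed, otherwise, choosing for each $i$ a place of largest residue characteristic above which $A_i$ is non-zero would give a nonstandard place at which $A$ is non-zero.

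Fix $m$ with $\ell^m\geq nd$. We claim that $N\cap\overline{k}$ contains a finite extension $k'/k$ all of whose local degrees above $\Sigma$ are divisible by $\ell^m$. If not, the places violating this condition form an inverse system of non-empty finite sets. An element of its limit gives some $v\in\Sigma$ and a procyclic closed subgroup of $G_{k_v}$ whose index is not divisible by $\ell^m$. An $\ell$-Sylow subgroup of $G_{k_v}$ then has a procyclic open subgroup. This is impossible, since its open subgroups have cohomological dimension $2$.

Choose a finite extension $E'/E$ inside $N$ which contains $k'$ and in which $-1$ is a sum of squares. It is represented by totally imaginary fields $E'_i$ containing $E_i$ and $k'$. Above $\Sigma$, the local degrees of $E'_i/k$ are divisible by $\ell^m$, and those of $E_i/k$ are at most $d$. So those of $E'_i/E_i$ are divisible by $n$. Thus $A_i$ vanishes at every place of $E'_i$, for almost all $i$. By \eqref{eq:BHN} for $E'_i$, the class $A$ vanishes over $E'$.
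\end{proof}

\section{Main results}\label{sec:main}

In this section, $F=k^I/\U$ and $F'=k^J/\U'$ are ultrapowers of $k$. We regard $F$ as a subfield of $F'$ through an arbitrary $k$-embedding.

\subsection{Statements of Theorems \ref{thm:places} and \ref{thm:coh}}

\begin{theorem}\label{thm:places}
Let $v$ be a place of $F$.
\begin{itemize}
\item[(1)] If $v$ is standard, then there is an elementary $F$-embedding $F^{(v)}\to F'_v$, and it induces an isomorphism of absolute Galois groups.
\item[(2)] If $v$ is nonstandard, then for every $\ell$ there is a nonstandard place $w$ of $F'$ whose valuation extends $v$, with the following property. If $S'$ is an $\ell$-Sylow field of $F'_w$, then the algebraic closure $N$ of $F$ in $S'$ is $F$-isomorphic to an $\ell$-Sylow field of $F^{(v)}$, the map $G_{S'}\to G_N$ is an isomorphism, and $N$ is existentially closed in $S'$.
\end{itemize}
\end{theorem}

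\noindent
Theorem \ref{thm:intro_places} follows at once, since $F^{(v)}\subseteq F_v$.

\begin{theorem}\label{thm:coh}
Let $M$ be a finite $G_F$-module, and let $r\in\{1,2\}$.
\begin{itemize}
\item[(1)] A class in $H^r(F,M)$ lies in $\Sha^r(F,M)$ if and only if its restriction to $F'$ lies in $\Sha^r(F',M)$.
\item[(2)] The map $H^2(F,M)\to H^2(F',M)$ is injective.
\item[(3)] The map $\Sha^r(F,M)\to\Sha^r(F',M)$ is an isomorphism of finite groups.
\end{itemize}
\end{theorem}

\subsection{On the decomposition groups of $F'$}\label{sec:down}

Let $w$ be any nonstandard place of $F'$. Let $S'$ be an $\ell$-Sylow field of $F'_w$, set $P:=G_{S'}$, and let $P_0$ be its inertia group. Take $\overline{F}$ inside $\overline{S'}$, and denote the restriction map by
$$\varphi\colon P\longrightarrow G_F.$$
The fixed field of $\varphi(P)$ is $N:=\overline{F}\cap S'$. Since the valuation is trivial on $\overline{k}$, the group $P_0$ acts trivially on $\overline{k}$. Hence $N\cap\overline{k}$ has procyclic absolute Galois group.

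\begin{lemma}\label{dichotomy}
One of the following holds:
\begin{itemize}
\item[(i)] $\varphi$ factors through a quotient of $P$ isomorphic to $\Z_\ell$;
\item[(ii)] $\varphi$ is an isomorphism from $P$ onto $G_N$, and $N$ satisfies the hypotheses of Lemma \ref{key}.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u$ be the restriction to $\overline{F}$ of the valuation of $\overline{S'}$, and set $\Gamma:=u(F^\times)$. The groups $\varphi(P)$ and $\varphi(P_0)$ lie in the decomposition group and the inertia group of $u$ over $F$, respectively. If $\Gamma=\ell\Gamma$, then $\varphi(P_0)$ is trivial, and (i) holds.

Suppose that $\Gamma\neq\ell\Gamma$. We claim that $\varphi(P)$ is torsion-free. Otherwise, by the Artin--Schreier theorem, one has $\ell=2$ and the henselization of $(F,u)$ is formally real. By Hensel's lemma, the residue field of $(F,u)$ is formally real too. Every non-zero sum of squares in $F$ therefore has its value in $2\Gamma$.

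Now let $x=(x_i)\in F^\times$. The signs of $x_i$ at the real places of $k$ are the same for almost all $i$. So there is $c\in k^\times$ such that almost all $cx_i$ are totally positive, and hence sums of four squares in $k$. Then $cx$ is a sum of four squares in $F$, and $u(x)=u(cx)\in2\Gamma$. This contradicts $\Gamma\neq2\Gamma$ and proves the claim.

By part (3) of Lemma \ref{sylow}, either (i) holds or $\varphi$ is injective. In the latter case $G_N$ is torsion-free, so $N$ is not formally real.
\end{proof}

\begin{proposition}\label{prop:down}
Let $M$ be a finite $G_F$-module and $\alpha\in H^r(F,M)$. Assume either that $r=1$ and $\alpha$ vanishes at every place of $F$, or that $r=2$ and $\alpha$ vanishes at every nonstandard place of $F$. Then $\alpha$ vanishes at every nonstandard place $w$ of $F'$.
\end{proposition}

\begin{proof}
We may assume that $M$ is $\ell$-primary. It then suffices to show that $\varphi^*\alpha=0$.

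Suppose that case (i) of Lemma \ref{dichotomy} holds. For $r=2$, we use that $\Z_\ell$ has cohomological dimension $1$. For $r=1$, write $\alpha$ as the inflation of $a\in H^1(G,M)$, where $G=\Gal(L/F)$ is finite. For almost all $i$, the extension $L_i/k$ has group $G$, and $a$ inflates to an element of $\Sha^1(k,M_i)$. By the Chebotarev density theorem, $a$ vanishes on every cyclic subgroup of $G$. The image of $P$ in $G$ is cyclic, so $\varphi^*\alpha=0$.

Suppose that case (ii) holds and that $\varphi^*\alpha\neq0$. By part (1) of Lemma \ref{sylow}, there is $\gamma\in H^{2-r}(N,M^D)$ such that $\alpha\cup\gamma$ is non-zero in $\Br(N)$. The class $\gamma$ comes from a class $\gamma_E$ over some finite extension $E/F$ inside $N$. Then $\alpha\cup\gamma_E\in\Br(E)$ vanishes at every nonstandard place of $F$, because $\alpha$ does. By Lemma \ref{key}, it vanishes over $N$, a contradiction.
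\end{proof}

\subsection{Proof of Theorem \ref{thm:places}}

First, let $v$ be standard. The complex case is clear. If $v$ is real, the set of elements of $k$ which are non-negative at $v$ is a finite union of multiples of the set of sums of four squares. It is thus diophantine. If $v$ is finite, its valuation ring in $k$ is diophantine \cite{Rum80}, \cite[Chapter 4]{Shl07}. So is its complement, which consists of the $x\neq 0$ such that $(\pi x)^{-1}$ is integral at $v$, for a fixed uniformizer $\pi\in k$. By Lemma \ref{criterion}, the ordering or valuation $v$ of $F'$ restricts to the ordering or valuation $v$ of $F$. The real closure or henselization $F^{(v)}$ therefore embeds into $F'_v$ over $F$, and part (1) follows from \S\ref{sec:standard}.

Now let $v=(v_i)$ be nonstandard. The proof of part (2) has four steps.

\subsubsection{Step I}

We first choose $w$. By \eqref{eq:BHN}, there are classes $A_i\in\Br(k)$ with invariant $1/\ell$ at $v_i$, invariant $-1/\ell$ at $v_0$, and invariant $0$ elsewhere. They define a class $A\in\Br(F)[\ell]$ which is non-zero exactly at $v$ and $v_0$.

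By part (1), the restriction of $A$ to $F'$ is non-zero at $v_0$ and zero at all other standard places. Represent it by classes $A'_j\in\Br(k)$, $j\in J$. For almost all $j$, the class $A'_j$ is non-zero at $v_0$. By \eqref{eq:BHN}, it is then non-zero at some $w_j\neq v_0$. So $A$ is non-zero at the place $w:=(w_j)$ of $F'$, which must be nonstandard.

We use the notation of \S\ref{sec:down} for this place. As $\varphi^*A\neq0$, case (i) of Lemma \ref{dichotomy} is excluded. Hence $\varphi$ identifies $P$ with $G_N$, the class $A$ is non-zero over $N$, and Lemma \ref{key} applies to $N$.

\subsubsection{Step II}

Next, we show that $N$ is an $\ell$-Sylow field of $F^{(v)}$. For a finite extension $E/F$ inside $N$, let $\Sigma_E$ be the finite set of extensions of the valuation $v$ to $E$ such that $A$ is non-zero over the corresponding henselization of $E$. These henselizations are the factors of $E\otimes_FF^{(v)}$.

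If $\Sigma_E$ were empty, the restriction of $A$ to $E$ would vanish at $v$ by \eqref{eq:closure}, and hence at all nonstandard places of $F$. This would contradict Lemma \ref{key}. So the inverse limit of the sets $\Sigma_E$ is non-empty. It provides a valuation $u$ on $N$ which extends $v$, and such that $A$ is non-zero over the henselization of $(N,u)$.

By part (2) of Lemma \ref{sylow}, this henselization is $N$ itself. We may thus regard $N$ as an algebraic extension of $F^{(v)}$. The pro-$\ell$ group $G_N$ lies in an $\ell$-Sylow subgroup of $G_{F^{(v)}}$. Applying part (2) of Lemma \ref{sylow} to that subgroup shows that it equals $G_N$.

\subsubsection{Step III}

We now compare $u$ with the valuation $u'$ which $S'$ induces on $N$. Since $N$ is algebraically closed in $S'$, the valuation $u'$ is henselian. The residue field of $u$ is PAC and not separably closed. By (V1), the valuations $u$ and $u'$ are comparable.

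If $u'$ were strictly finer than $u$, it would induce a non-trivial henselian valuation on the residue field of $u$, against (V2). If $u'$ were strictly coarser than $u$, its value group would be divisible, because that of $u$ is of type $\ell$. The inertia group of $u'$ would then be trivial, whereas it contains $\varphi(P_0)\cong\Z_\ell$. Hence $u'=u$. In particular, $w$ extends $v$.

\subsubsection{Step IV}

Finally, let $\Gamma\subseteq\Gamma'$ be the value groups of $N\subseteq S'$. Since $\varphi$ is an isomorphism, Kummer theory shows that $N^\times/N^{\times\ell}\to S'^{\times}/S'^{\times\ell}$ is bijective. So $\Gamma$ maps onto $\Gamma'/\ell\Gamma'$. By Lemma \ref{closed}, the field $N$ is existentially closed in $S'$. This completes the proof of Theorem \ref{thm:places}. \qed

\begin{remark}
By the above, every finite place of $F$ extends to a place of $F'$. Together with Lemma \ref{criterion}, this recovers the theorem of Koenigsmann and Park \cite{Koe16,Par13} that the non-integers of $k$ form a diophantine set.
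\end{remark}

\subsection{Proof of Theorem \ref{thm:coh}}

We may assume that $M$ is killed by a power $n$ of $\ell$. By \eqref{eq:closure} and part (1) of Theorem \ref{thm:places}, a cohomology class over $F$ with finite coefficients vanishes at a standard place of $F$ if and only if it vanishes at the same place of $F'$. We use this freely.

\vspace{1mm}
\noindent
(1) If $\alpha\in\Sha^r(F,M)$, then its restriction lies in $\Sha^r(F',M)$, by Proposition \ref{prop:down}. Conversely, suppose that $\alpha$ is non-zero at a nonstandard place $v$ of $F$. By \eqref{eq:closure}, it is non-zero over every $\ell$-Sylow field of $F^{(v)}$. By part (2) of Theorem \ref{thm:places}, it is non-zero at a place of $F'$.

\vspace{1mm}
\noindent
(2) Suppose that a non-zero $\alpha\in H^2(F,M)$ dies over $F'$. By (1), it lies in $\Sha^2(F,M)$. So it is represented by non-zero classes $\alpha_i\in\Sha^2(k,M_i)$. Apply Lemma \ref{certificate} to each of them. The resulting modules $\widetilde{M}_i$ all have order $n|M|$. By Lemma \ref{transfer}, we obtain an exact sequence \eqref{eq:ext} of $G_F$-modules whose dual has a class $\beta\in\Sha^1(F,M^D)$. We also obtain a lift $\widetilde{\alpha}\in H^2(F,\widetilde{M})$ of $\alpha$ which is non-zero at $v_0$ and zero at all other places of $F$.

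By Proposition \ref{prop:down}, the class $\widetilde{\alpha}$ is zero at every place $w\neq v_0$ of $F'$. It is still non-zero at $v_0$. By (1), the class $\beta$ is zero at every place $w$ of $F'$. Hence \eqref{eq:ext} splits over each $F'_w$, and
\begin{equation}\label{eq:inj}
H^2(F'_w,\mu_n)\longrightarrow H^2(F'_w,\widetilde{M})\quad\text{is injective.}
\end{equation}

Since $\alpha$ dies over $F'$, the restriction of $\widetilde{\alpha}$ to $F'$ is the image of a class $\delta\in H^2(F',\mu_n)$. By \eqref{eq:inj}, this class vanishes at every $w\neq v_0$. It is therefore represented by Brauer classes of $k$ which vanish outside $v_0$. These are zero by \eqref{eq:BHN}. Thus $\widetilde{\alpha}$ dies over $F'$, although it is non-zero over $F'_{v_0}$. This contradiction proves (2).

\vspace{1mm}
\noindent
(3) Let $G$ be the image of $G_F$ in $\mathrm{Aut}(M)$. By Theorem \ref{dittmann}, the map $G_{F'}\to G_F$ is surjective. Hence $G$ is also the image of $G_{F'}$, and we have inclusions
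$$H^1(G,M)\subseteq H^1(F,M)\subseteq H^1(F',M).$$
Over a number field, a module with trivial action has trivial $\Sha^1$. By Lemma \ref{transfer} and inflation--restriction, it follows that $\Sha^1(F',M)$ lies in the finite group $H^1(G,M)$. The case $r=1$ now follows from (1).

For $r=2$, the map is injective by (2). By Lemma \ref{transfer} and Poitou--Tate duality, its source and target have orders $|\Sha^1(F,M^D)|$ and $|\Sha^1(F',M^D)|$. These are equal by the case $r=1$. \qed

\subsection{On the cohomology of tori}

For an $F$-torus $T$, we define $\Sha^1(F,T)$ in the same way as for finite modules.

\begin{corollary}\label{cor:tori}
Let $T$ be a torus over $F$.
\begin{itemize}
\item[(1)] The map $H^r(F,T)\to H^r(F',T)$ is injective for $r=1,2$.
\item[(2)] A class in $H^1(F,T)$ lies in $\Sha^1(F,T)$ if and only if its restriction lies in $\Sha^1(F',T)$.
\item[(3)] The map $\Sha^1(F,T)\to\Sha^1(F',T)$ is an isomorphism of finite groups.
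\end{itemize}
\end{corollary}

\begin{proof}
Let $K$ be any extension of $F$. The quotient of $T(\overline{K})$ by its torsion subgroup is uniquely divisible, so $H^2(K,T)=\varinjlim_mH^2(K,T[m])$. This gives (1) for $r=2$.

Let $n$ be the degree of a splitting field of $T$ over $F$. Then $n$ kills $H^1(K,T)$, and the sequence
$$0\to H^1(K,T)\to H^2(K,T[n])\to H^2(K,T)$$
is exact. Taking $K=F$, $F'$, $F_v$ and $F'_w$, we obtain (2) and the rest of (1) from Theorem \ref{thm:coh}. The sequence also identifies $\Sha^1(F,T)$ with the kernel of $\Sha^2(F,T[n])\to H^2(F,T)$, and likewise over $F'$. So (3) follows from (1) and from part (3) of Theorem \ref{thm:coh}.
\end{proof}

\section{Application to norm equations}\label{sec:norms}

Given an \'etale $k$-algebra $L$, its \textit{knot group} $\mathfrak{K}(L/k)$ is the group of elements of $k^\times$ which are norms from $L\otimes k_v$ for all $v$, modulo the norms from $L$. It is trivial exactly when the Hasse norm principle holds. For a monic separable $f\in k[X]$, set $L_f:=k[X]/(f)$. The following result contains Theorem \ref{thm:intro_norms}.

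\begin{theorem}\label{thm:norms}
Let $f$ run over the monic separable polynomials of degree $n$ over $k$, and let $a$ run over $k^\times$. Each of the following conditions, as well as its negation, defines a diophantine set:
\begin{itemize}
\item[(1)] $a$ is a norm from $L_f$;
\item[(2)] $a$ is a norm from $L_f\otimes k_v$ for every place $v$ of $k$;
\item[(3)] $\mathfrak{K}(L_f/k)$ is isomorphic to a given finite abelian group $C$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $F=k^I/\U$, let $f=(f_i)\in F[X]$ be monic and separable of degree $n$, and let $a=(a_i)\in F^\times$. Let $T$ be the torus of norm one elements of $L:=F[X]/(f)$. For every extension $K/F$, one has
$$H^1(K,T)=K^\times/\mathrm{N}\big((L\otimes_FK)^\times\big).$$
Denote the class of $a$ in $H^1(F,T)$ by $[a]$. By \L o\'s's theorem, $(f_i,a_i)$ satisfies (1) for almost all $i$ if and only if $[a]=0$. It satisfies (2) for almost all $i$ if and only if $[a]\in\Sha^1(F,T)$. It follows that $\Sha^1(F,T)\cong\prod\mathfrak{K}(L_{f_i}/k)/\U$. So (3) holds for almost all $i$ if and only if $\Sha^1(F,T)\cong C$.

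By Corollary \ref{cor:tori}, each of these three statements about $T$ and $[a]$ has the same truth value over $F$ and over $F'$, for every $k$-embedding $F\to F'$ of ultrapowers. Lemma \ref{criterion} gives the result.
\end{proof}

\section{Application to homogeneous spaces}\label{sec:hom}

\subsection{Background}

Let $Y$ be a smooth projective geometrically connected variety over a field $K$ of characteristic zero. Assume that $\Pic(Y_{\overline{K}})$ is a lattice, and let $T$ be the $K$-torus with this character group. Colliot-Th\'el\`ene and Sansuc \cite[\S2]{CS87} define a class $e(Y)\in H^2(K,T)$, the \textit{elementary obstruction}. It is compatible with field extensions, and it vanishes if $Y(K)\neq\emptyset$. Its vanishing is equivalent to the existence of a \textit{universal torsor}, that is, of a $T$-torsor over $Y$ whose type $\widehat{T}\to\Pic(Y_{\overline{K}})$ is an isomorphism. It is also equivalent to the existence of a Galois equivariant retraction of $\overline{K}^{\times}\to\overline{K}(Y)^\times$.

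We need the following theorem of Borovoi, Colliot-Th\'el\`ene and Skorobogatov.

\begin{theorem}[{\cite[Theorem 3.10]{BCS08}}]\label{BCS}
Let $Z$ be a homogeneous space of a connected linear algebraic group over the number field $k$, with connected geometric stabilizers. Let $Y$ be a smooth projective compactification of $Z$. If $e(Y)=0$ and $Z(k_v)\neq\emptyset$ for every real place $v$, then $Z(k)\neq\emptyset$.
\end{theorem}

\subsection{A general definability criterion}

\begin{theorem}\label{thm:hom}
Let $X\to B$ be a morphism of $k$-varieties which satisfies the following condition:

\vspace{1mm}
\noindent
{\rm(H)} for every $b\in B(k)$, the fibre $X_b$ is smooth, and each connected component of $X_b$ which is geometrically connected is a homogeneous space of a connected linear algebraic $k$-group with connected geometric stabilizers.

\vspace{1mm}
\noindent
Then the set $\{b\in B(k): X_b(k)=\emptyset\}$ is diophantine.
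\end{theorem}

\begin{proof}
Let $F\subseteq F'$ be as in \S\ref{sec:main}, and let $b=(b_i)\in B(F)$ satisfy $X_b(F')\neq\emptyset$. By Lemma \ref{criterion}, it suffices to show that $X_{b_i}(k)\neq\emptyset$ for almost all $i$.

The set of points of $B$ with smooth fibre is constructible, so $X_b$ is smooth. Let $Z$ be a connected component of $X_b$ with an $F'$-point. Its field of constants embeds into $F'$, so $Z$ is geometrically connected by Theorem \ref{dittmann}. Choose a smooth projective compactification $Y$ of $Z$ over $F$.

Spread these data out over a smooth finitely generated $k$-subalgebra $R\subseteq F$. We may assume that $Z$ extends to an open and closed subscheme of $X\times_B\Spec R$. We may also assume that $Y$ extends to a smooth projective $R$-scheme with geometrically connected fibres, in which the model of $Z$ is open and fibrewise dense. The inclusion $R\subseteq F$ is represented by $k$-points of $\Spec R$. Let $Z_i\subseteq Y_i$ be the fibres at these points. By (H), almost every $Z_i$ is a homogeneous space as in Theorem \ref{BCS}.

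In particular, $Y_i$ is geometrically unirational. So it is geometrically simply connected, and $H^1(Y_i,\mathcal{O})=H^2(Y_i,\mathcal{O})=0$. These properties are constant in a smooth projective family in characteristic zero. The Picard group of each complex fibre is thus its second integral cohomology group. Consequently, $\Pic(Y_{\overline{F}})$ is a lattice, and the geometric Picard groups of the fibres form a locally constant system on $\Spec R$.

The class $e(Y)\in H^2(F,T)$ dies over $F'$, because $Y(F')\neq\emptyset$. By Corollary \ref{cor:tori}, it is zero. So $Y$ carries a universal torsor. After enlarging $R$, the torus $T$ and this torsor are defined over $R$. The type of the torsor is a morphism of locally constant systems which is an isomorphism at the generic point, and hence at every point. Thus $e(Y_i)=0$ for almost all $i$.

Finally, let $v$ be a real place of $k$. Since $Z(F'_v)\neq\emptyset$, part (1) of Theorem \ref{thm:places} gives $Z(F_v)\neq\emptyset$. So $Z_i(k_v)\neq\emptyset$ for almost all $i$. There are finitely many real places, and Theorem \ref{BCS} shows that $Z_i(k)\neq\emptyset$ for almost all $i$.
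\end{proof}

\subsection{Examples}

Condition (H) holds if each $X_b$ is empty or is a torsor under a linear algebraic group, connected or not. Indeed, a geometrically connected component of such a torsor is a torsor under the identity component of the group. This answers the second part of Question \ref{question}.

\begin{proof}[Proof of Theorem \ref{thm:intro_orbits}]
Consider the morphism $G\times V\to V\times V$, $(g,x)\mapsto(x,gx)$. Its fibre over $(x,y)$ is empty or is a torsor under the stabilizer of $x$. It has a $k$-point if and only if $y\in G(k)x$. Theorem \ref{thm:hom} therefore applies.
\end{proof}

\section{Application to local obstructions}\label{sec:local}

The deduction of Theorem \ref{thm:intro_local} from Theorem \ref{thm:intro_places} requires one more lemma, because the degrees of the closed points in a zero-cycle are not bounded in advance.

\begin{lemma}\label{bounded}
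Let $v=(v_i)$ be a place of $F=k^I/\U$, and let $X$ be an $F$-variety represented by $(X_i)$. Suppose that almost every $X_i$ has a point over a finite extension of $k_{v_i}$ of degree prime to $\ell$. Then $X$ has a point over a finite extension of $F_v$ of degree prime to $\ell$.
\end{lemma}

\begin{proof}
If $v$ is archimedean, or if $\Z^I/\U=\Z$, the degrees are constant for almost all $i$, and \L o\'s's theorem applies. We exclude these cases. Let $S_i$ be an $\ell$-Sylow field of $k_{v_i}$. The field $\widetilde{S}:=\prod S_i/\U$ is a henselian valued extension of $F_v$, and $X(\widetilde{S})\neq\emptyset$. It suffices to find an existentially closed subfield $S\subseteq\widetilde{S}$ which is a union of finite extensions of $F_v$ of degree prime to $\ell$.

First, suppose that $v$ is nonstandard, and let $S$ be the algebraic closure of $F_v$ in $\widetilde{S}$. By \L o\'s's theorem, the finite subextensions of $S/F_v$ have degree prime to $\ell$, and $G_{\widetilde{S}}$ is a pro-$\ell$ group. So $S$ is an $\ell$-Sylow field of $F_v$. The value group of $\widetilde{S}$ is $\Zl^I/\U$. It is of type $\ell$, and the value $1$ is not divisible by $\ell$ in it. Lemma \ref{closed} shows that $S$ is existentially closed in $\widetilde{S}$.

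Next, suppose that $v$ is standard. Take all $S_i$ equal to one field $S_0$, and set $S:=S_0F_v$. This is the union of the fields $K^I/\U$, where $K$ runs over the finite extensions of $k_v$ in $S_0$. Coarsen the valuation of $\widetilde{S}$ by the convex hull of $\Z$. The new valuation is henselian on $S$ and on $\widetilde{S}$, and it is trivial on $S_0$.

For this valuation, the value group of $S$ is non-zero and divisible. It is thus existentially closed in every ordered abelian group containing it. The residue field of $K^I/\U$ is $K$, by local compactness, so the residue field of $S$ is $S_0$. By Hensel's lemma, the residue field of $\widetilde{S}$ lifts to a subfield of $\widetilde{S}$ containing $S_0$. As $\widetilde{S}$ is an ultrapower of $S_0$, the field $S_0$ is existentially closed in that subfield. We conclude by (V3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro_local}]
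Let $D$ be the set in question, let $F\subseteq F'$ be as in \S\ref{sec:main}, and let $b=(b_i)\in D^F$. Represent the image of $b$ in $B(F')$ by $(b'_j)$. By Lemma \ref{criterion}, we have to show that $b'_j\in D$ for almost all $j$. This is clear if $X_b$ is empty.

Otherwise, let $d$ be the degree of a closed point of $X_b$. Then almost every $X_{b_i}$ has a zero-cycle of degree $d$. Choose places $v_i$ such that $X_{b_i}$ has no zero-cycle of degree one over $k_{v_i}$. The greatest common divisor of the degrees of its closed points over $k_{v_i}$ divides $d$ and differs from $1$. So a single prime $\ell$ divides it for almost all $i$.

By \L o\'s's theorem, $X_b$ has no point over a finite extension of $F_v$ of degree prime to $\ell$, where $v:=(v_i)$. By Theorem \ref{thm:intro_places}, the same is true over $F'_w$ for some place $w=(w_j)$ of $F'$. By Lemma \ref{bounded} applied to $F'$, all closed points of $X_{b'_j}$ over $k_{w_j}$ have degree divisible by $\ell$, for almost all $j$. Hence $b'_j\in D$ for almost all $j$.
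\end{proof}

\begin{corollary}\label{cor:local}
In each of the following cases, the members which have no point over some completion of $k$ form a diophantine set:
\begin{itemize}
\item[(1)] any family of smooth projective curves of genus one;
\item[(2)] the family of cubic hypersurfaces in $\mathbb{P}^n$.
\end{itemize}
\end{corollary}

\begin{proof}
Over a local field, such a variety has a point as soon as it has a zero-cycle of degree one. This follows from the Riemann--Roch theorem in case (1), and is a theorem of Coray \cite{Cor76} in case (2).
\end{proof}

\begin{remark}
The place $w$ in Theorem \ref{thm:intro_places} may depend on $\ell$. For this reason, our method does not decide whether the fibres with no \textit{point} over some completion form a diophantine set for an arbitrary morphism $X\to B$.
\end{remark}

\begin{thebibliography}{NSW08}

\bibitem[BCS08]{BCS08} M.~Borovoi, J.-L.~Colliot-Th\'el\`ene, and A.~N.~Skorobogatov. The elementary obstruction and homogeneous spaces. \textit{Duke Math. J.}, 141:321--364, 2008.

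\bibitem[CS87]{CS87} J.-L.~Colliot-Th\'el\`ene and J.-J.~Sansuc. La descente sur les vari\'et\'es rationnelles, II. \textit{Duke Math. J.}, 54:375--492, 1987.

\bibitem[CV15]{CV15} J.-L.~Colliot-Th\'el\`ene and J.~Van Geel. Le compl\'ementaire des puissances $n$-i\`emes dans un corps de nombres est un ensemble diophantien. \textit{Compos. Math.}, 151:1965--1980, 2015.

\bibitem[Cor76]{Cor76} D.~F.~Coray. Algebraic points on cubic hypersurfaces. \textit{Acta Arith.}, 30:267--296, 1976.

\bibitem[Daa21]{Daa21} N.~Daans. Universally defining finitely generated subrings of global fields. \textit{Doc. Math.}, 26:1851--1869, 2021.

\bibitem[Dit18]{Dit18} P.~Dittmann. Irreducibility of polynomials over global fields is diophantine. \textit{Compos. Math.}, 154:761--772, 2018.

\bibitem[EM18]{EM18} K.~Eisentr\"ager and T.~Morrison. Universally and existentially definable subsets of global fields. \textit{Math. Res. Lett.}, 25:1173--1204, 2018.

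\bibitem[EP05]{EP05} A.~J.~Engler and A.~Prestel. \textit{Valued fields}. Springer, 2005.

\bibitem[FJ08]{FJ08} M.~D.~Fried and M.~Jarden. \textit{Field arithmetic}. Springer, third edition, 2008.

\bibitem[Koe16]{Koe16} J.~Koenigsmann. Defining $\mathbb{Z}$ in $\mathbb{Q}$. \textit{Ann. of Math. (2)}, 183:73--93, 2016.

\bibitem[Kuh16]{Kuh16} F.-V.~Kuhlmann. The algebra and model theory of tame valued fields. \textit{J. Reine Angew. Math.}, 719:1--43, 2016.

\bibitem[Mor19]{Mor19} T.~Morrison. Diophantine definability of nonnorms of cyclic extensions of global fields. \textit{Trans. Amer. Math. Soc.}, 372:5825--5850, 2019.

\bibitem[Neu69]{Neu69} J.~Neukirch. Kennzeichnung der $p$-adischen und der endlichen algebraischen Zahlk\"orper. \textit{Invent. Math.}, 6:296--314, 1969.

\bibitem[NSW08]{NSW08} J.~Neukirch, A.~Schmidt, and K.~Wingberg. \textit{Cohomology of number fields}. Springer, second edition, 2008.

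\bibitem[Par13]{Par13} J.~Park. A universal first-order formula defining the ring of integers in a number field. \textit{Math. Res. Lett.}, 20:961--980, 2013.

\bibitem[Poo09a]{Poo09a} B.~Poonen. Characterizing integers among rational numbers with a universal-existential formula. \textit{Amer. J. Math.}, 131:675--682, 2009.

\bibitem[Poo09b]{Poo09b} B.~Poonen. The set of nonsquares in a number field is diophantine. \textit{Math. Res. Lett.}, 16:165--170, 2009.

\bibitem[PR84]{PR84} A.~Prestel and P.~Roquette. \textit{Formally $p$-adic fields}. Lecture Notes in Mathematics 1050. Springer, 1984.

\bibitem[RZ60]{RZ60} A.~Robinson and E.~Zakon. Elementary properties of ordered abelian groups. \textit{Trans. Amer. Math. Soc.}, 96:222--236, 1960.

\bibitem[Rob59]{Rob59} J.~Robinson. The undecidability of algebraic rings and fields. \textit{Proc. Amer. Math. Soc.}, 10:950--957, 1959.

\bibitem[Rum80]{Rum80} R.~S.~Rumely. Undecidability and definability for the theory of global fields. \textit{Trans. Amer. Math. Soc.}, 262:195--217, 1980.

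\bibitem[Ser02]{Ser02} J.-P.~Serre. \textit{Galois cohomology}. Springer, 2002.

\bibitem[Shl07]{Shl07} A.~Shlapentokh. \textit{Hilbert's tenth problem: Diophantine classes and extensions to global fields}. Cambridge University Press, 2007.

\end{thebibliography}

\end{document}
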